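\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,xspace}

\newcommand{\even}{\Diamond}
\newcommand{\odd}{\Box}
\newcommand{\game}{\mathcal{G}}
\newcommand{\own}{\mathcal{P}}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Stay}{\mathit{Stay}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\spoiler}{\emph{Spoiler}\xspace}
\newcommand{\duplicator}{\emph{Duplicator}\xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Parity Game Reductions via Opposing Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Governed stuttering bisimilarity allows a parity game to be shrunk before it
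is solved. Cranen, Keiren and Willemse proved that it is an equivalence, that
it is characterised by a bisimulation game, that it has unique quotients and
that it preserves winners. We give a short proof of all four results. It rests
on one observation: if one player fixes a strategy at a vertex, and the
opponent fixes a strategy at a related vertex, then the two strategies allow
plays that pass through the same sequence of equivalence classes. This property
survives when classes are merged, which gives transitivity. It prevents the two
vertices from having different winners. It is also what any winning strategy
for \duplicator in the bisimulation game delivers.
\end{abstract}

\section{Introduction}

Many verification and synthesis problems come down to deciding who wins a
\emph{parity game}. The games that arise are large, so it is attractive to
merge vertices that behave alike and to solve the smaller game.
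\emph{Governed stuttering bisimilarity}~\cite{CKW12} was designed for this
purpose. It disregards finite repetitions of a priority, and it disregards the
owner of a vertex as long as both players can force the same things.

The theory of this relation was worked out by Cranen, Keiren and
Willemse~\cite{CKW16}, with a separate argument for each property.
Transitivity is reached through three successive reformulations of the
definition. Winners are shown to be preserved by translating a strategy into a
history-dependent strategy on the quotient. The game characterisation uses a
lexicographic progress measure in one direction and fixpoint approximants in
the other, and in both directions a long case analysis on the owners of the
vertices.

\paragraph{Contributions.}
We reprove the main result of~\cite{CKW16}, for the same definitions and for
all parity games. It states that governed stuttering bisimilarity
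\begin{enumerate}[(i)]
\item is an equivalence, and is itself a governed stuttering bisimulation
  (Theorem~\ref{thm:equiv});
\item is characterised by the governed stuttering bisimulation game
  (Theorem~\ref{thm:game});
\item has a quotient that is equivalent to the original game and unique up to
  isomorphism (Theorem~\ref{thm:quotient});
\item strictly refines winner equivalence (Theorem~\ref{thm:winner}).
\end{enumerate}
The simplification comes from changing what is compared. We do not make a
player imitate her own strategy from another vertex. We confront it with a
strategy of her \emph{opponent} from that vertex, and then only have to exhibit
one pair of plays. Proposition~\ref{prop:plays} constructs this pair, and
Proposition~\ref{prop:converse} shows that such pairs suffice for being a
bisimulation. Statements (i) and (iv) then take a few lines each, and use
neither the bisimulation game nor the quotient. The progress measure and the
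approximants disappear from (ii), as does the case analysis on pairs of owners.

The only result we use without proof is memoryless determinacy of parity games.
It is needed for (iv) alone, and \cite{CKW16} assumes it too. We do not revisit
the results of~\cite{CKW16} on direct and delayed simulation.

\paragraph{Related work.}
The relation, its game and its quotient are those of~\cite{CKW12,CKW16}; our
comparisons refer to the arXiv version of~\cite{CKW16}, whose proofs are the
simplest earlier ones that we know. Lemma~\ref{lem:exit} below condenses an
argument about the exits of a class from Section~6.2 of that paper, where
Corollary~\ref{cor:out} can be found as well. For the finer stuttering
bisimilarity, preservation of winners was proved in~\cite{CKW11} by imitating
strategies. Krook et al.~\cite{KMMF22} study a similar relation for
control under disturbance, and they too transfer strategies by an explicit
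construction.

Describing a bisimulation by the sequences of classes along paths is the
\emph{coloured trace} method of Van Glabbeek and Weijland~\cite{GW96}; see
\cite{GLT09} for its treatment of divergence. That the outcomes one player can
force are determined by those that the opponent can force is familiar from the
study of \emph{powers} in game logic~\cite{vB02}. Our proof combines these two
ideas. Bisimulation games with challenges and rewards for labelled transition
systems are developed in~\cite{FKW17}.

\paragraph{Structure of the paper.}
Sections~\ref{sec:games} and~\ref{sec:notation} fix terminology. Statements (i)
and (ii) are proved in Section~\ref{sec:gstut}, statement (iii) in
Section~\ref{sec:quotient} and statement (iv) in Section~\ref{sec:winner}.
Section~\ref{sec:conclusion} concludes.

\section{Parity Games}\label{sec:games}

There are two players, \emph{even} ($\even$) and \emph{odd} ($\odd$). The
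opponent of player $i$ is $\neg i$.

\begin{definition}[Parity game]
A parity game $\game=(V,\to,\Omega,\own)$ consists of a finite directed graph
$(V,\to)$ in which each vertex $v$ has a non-empty set $\post{v}$ of successors,
a priority function $\Omega\colon V\to\mathbb{N}$ and an owner function
$\own\colon V\to\{\even,\odd\}$.
\end{definition}

\paragraph{Plays and their winners.}
A \emph{play} is an infinite path. Player $\even$ wins it if the least priority
that it visits infinitely often is even, and player $\odd$ wins it otherwise.

\paragraph{Strategies.}
The following convention hides most distinctions between owners. An
\emph{$i$-choice} at $u$ is a set $\{t\}$ with $t\in\post{u}$ if $\own(u)=i$,
and it is the whole set $\post{u}$ if $\own(u)\neq i$. A (memoryless)
\emph{strategy} $\sigma$ for $i$ selects an $i$-choice $\sigma(u)$ at every
vertex $u$. A \emph{$\sigma$-path} or \emph{$\sigma$-play} is one in which every
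step $u\to t$ has $t\in\sigma(u)$. An $i$-choice and a $\neg i$-choice at the
same vertex have exactly one element in common. Hence two strategies of
opposite players have a \emph{common play} from every vertex.

\begin{theorem}[Memoryless determinacy~\cite{EJ91}]\label{thm:det}
For every vertex $v$ there are a player $i$ and a strategy $\sigma$ for $i$
such that $i$ wins all $\sigma$-plays from $v$.
\end{theorem}
By taking a common play we see that this player is unique. She is the
\emph{winner} of $v$, and vertices with the same winner are \emph{winner
equivalent}.

\section{Notation}\label{sec:notation}

Player $i$ \emph{forces} a set $\Phi$ of plays from $v$ if she has a strategy
$\sigma$ such that all $\sigma$-plays from $v$ lie in $\Phi$. For
$U,T\subseteq V$, let $\Reach(U,T)$ be the set of plays that have a vertex in
$T$ preceded only by vertices in $U$. Let $\Stay(U)$ be the set of plays that
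never leave $U$; this is the complement of $\Reach(U,V\setminus U)$. We recall
the standard attractor argument~\cite{McN93}.

\begin{lemma}\label{lem:attr}
Let $X$ be the set of vertices from which $i$ forces $\Reach(U,T)$. A single
strategy does so from all of $X$, and from every vertex outside $X$ player
$\neg i$ forces the complement of $\Reach(U,T)$.
\end{lemma}
\begin{proof}
Put $X_0=T$ and
$X_{n+1}=X_n\cup\{u\in U\mid\text{some $i$-choice at $u$ lies within }X_n\}$,
and let $Y$ be the limit of this sequence. At $u\in X_{n+1}\setminus X_n$, let
$\sigma$ select an $i$-choice within $X_n$. All $\sigma$-plays from $Y$ then lie
in $\Reach(U,T)$. At $u\in U\setminus Y$ no $i$-choice lies within $Y$, so some
$\neg i$-choice is disjoint from $Y$; let $\tau$ select it. A $\tau$-play from
outside $Y$ avoids $Y\supseteq T$ up to and including its first vertex outside
$U$, if any, so it is not in $\Reach(U,T)$. Common plays show that $X=Y$.
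\end{proof}

Let $R$ be an equivalence on $V$. We write $[v]$ for the class of $v$, and
$[A]$ for the union of the classes that meet $A\subseteq V$. The
\emph{$R$-trace} of a path is obtained by replacing each vertex by its class
and contracting each maximal block of equal classes to a single entry. Thus a
play has a finite trace iff it eventually stays in one class.

The \emph{outcome} of a play is the second entry of its trace, or the first
entry if there is no second. A play that starts in class $C$ has outcome
$D\neq C$ iff it is in $\Reach(C,D)$, and it has outcome $C$ iff it is in
$\Stay(C)$. We let $\Out^R_i(v)$ be the set of classes $D$ such that $i$ forces
outcome $D$ from $v$.

\begin{definition}[Inseparability]
Vertices $v$ and $w$ are \emph{$R$-inseparable} if, for each player $i$, each
strategy $\sigma$ for $i$ and each strategy $\tau$ for $\neg i$, some
$\sigma$-play from $v$ and some $\tau$-play from $w$ have the same $R$-trace.
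\end{definition}
This relation is symmetric, and $R$-inseparable vertices lie in the same class.

\begin{lemma}\label{lem:insep}
Let $v$ and $w$ be $R$-inseparable. Then
\begin{enumerate}[a)]
\item they are $E$-inseparable for every equivalence $E\supseteq R$;
\item $\Out^R_i(v)=\Out^R_i(w)$ for both players $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a), note that the $R$-trace of a play determines its $E$-trace. For b),
suppose that $D\in\Out^R_i(v)\setminus\Out^R_i(w)$. Then $i$ forces outcome $D$
from $v$, while by Lemma~\ref{lem:attr} player $\neg i$ forces from $w$ that the
outcome is not $D$. These two strategies allow no plays with the same trace, a
contradiction. The other inclusion is symmetric.
\end{proof}

\section{Governed Stuttering Bisimulation}\label{sec:gstut}

\subsection{The relation}

\begin{definition}[Governed stuttering bisimulation~\cite{CKW12,CKW16}]
\label{def:gstut}
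An equivalence $R$ on $V$ is a \emph{governed stuttering bisimulation} if, for
every class $C$ and all $v,w\in C$:
\begin{enumerate}[a)]
\item $\Omega(v)=\Omega(w)$;
\item if $v\to t$ and $t\notin C$, then $\own(v)$ forces $\Reach(C,[t])$ from $w$;
\item a player who forces $\Stay(C)$ from $v$ also forces it from $w$.
\end{enumerate}
We write $v\approx w$, and call $v$ and $w$ \emph{governed stuttering
bisimilar}, if some governed stuttering bisimulation relates them.
\end{definition}
In the situation of clause b) we have $[t]\in\Out^R_{\own(v)}(v)$, and clause c)
asks whether $C$ belongs to $\Out^R_i$. Therefore:
\begin{equation}\label{eq:suff}\tag{$*$}
\parbox{0.84\textwidth}{if $\Omega$, $\Out^R_\even$ and $\Out^R_\odd$ are
constant on each class of an equivalence $R$, then $R$ is a governed stuttering
bisimulation.}
\end{equation}

\begin{example}
Let $x$ and $y$ have priorities $0$ and $3$, and only a self-loop each. Let
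$a,b,c$ have priority $1$ and successors $\post{a}=\{x,y\}$, $\post{b}=\{a\}$
and $\post{c}=\{b,x\}$. Player $\odd$ owns $b$ and player $\even$ owns the rest.
Take the classes $\{a,b,c\}$, $\{x\}$ and $\{y\}$. From each of $a,b,c$, player
$\even$ can force either of the outcomes $\{x\}$ and $\{y\}$, and $\odd$ can
force none. So $a\approx b\approx c$ by~\eqref{eq:suff}.
\end{example}

Clause b) only speaks of a move made by the owner of a vertex. We first extend
it to arbitrary choices.

\begin{lemma}\label{lem:exit}
Let $C$ be a class of a governed stuttering bisimulation, and let $A$ be an
$i$-choice at some $u\in C$ with $A\cap C=\emptyset$. Then $i$ has a strategy
that forces $\Reach(C,[A])$ from every vertex of $C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:attr} we may treat each vertex of $C$ separately. If $i$ owns
$u$, the claim is clause b). Otherwise $A=\post{u}$, so every play from $u$
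leaves $C$ at once. By clause c), $\neg i$ forces $\Stay(C)$ from no vertex of
$C$, so $i$ forces $\Reach(C,V\setminus C)$ from all of them. Finally, every edge
from $C$ to a vertex $t\notin C$ ends in $[A]$: by clause b) some play from $u$
is in $\Reach(C,[t])$, and its second vertex lies in $A\cap[t]$.
\end{proof}

The next two propositions are the core of the paper.

\begin{proposition}\label{prop:plays}
Vertices related by a governed stuttering bisimulation $R$ are $R$-inseparable.
\end{proposition}
\begin{proof}
Let $v\mathrel{R}w$, and let $\sigma$ and $\tau$ be strategies for $i$ and
$\neg i$. Starting with the one-vertex paths $v$ and $w$, we repeatedly extend a
$\sigma$-path and a $\tau$-path, keeping their traces equal. Suppose they end in
$x$ and $y$, both in class $C$.
\begin{itemize}
\item If $\sigma(x)$ and $\tau(y)$ both meet $C$, extend each path by one vertex
of $C$.
\item Otherwise assume, by symmetry, that $\sigma(x)\cap C=\emptyset$. By
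Lemma~\ref{lem:exit}, $i$ has a strategy that forces $\Reach(C,[\sigma(x)])$
from $y$. Its common play with $\tau$ runs through $C$ until it arrives at a
vertex related to some $x'\in\sigma(x)$. Extend the $\tau$-path along this play
up to that vertex, and the $\sigma$-path by $x'$.
\end{itemize}
Both paths grow at every stage, so their limits are plays with the same trace.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $E$ be the least equivalence containing a relation $Q\subseteq V\times V$.
If any two vertices related by $Q$ have the same priority and are
$E$-inseparable, then $E$ is a governed stuttering bisimulation.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:insep}b), each of the functions $\Omega$, $\Out^E_\even$ and
$\Out^E_\odd$ takes equal values on vertices related by $Q$. Hence each is
constant on the classes of $E$, and \eqref{eq:suff} applies.
\end{proof}

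\begin{theorem}\label{thm:equiv}
The relation $\approx$ is an equivalence, and it is the largest governed
stuttering bisimulation.
\end{theorem}
\begin{proof}
Let $E$ be the least equivalence containing $\approx$. A pair in $\approx$
belongs to some governed stuttering bisimulation $R\subseteq E$. Its vertices
have the same priority, and they are $E$-inseparable by
Proposition~\ref{prop:plays} and Lemma~\ref{lem:insep}a). By
Proposition~\ref{prop:converse}, $E$ is a governed stuttering bisimulation. So
$E\subseteq{\approx}$, and the two relations coincide.
\end{proof}

Proposition~\ref{prop:plays} and Lemma~\ref{lem:insep}b) also give the converse
of~\eqref{eq:suff}.
\begin{corollary}\label{cor:out}
If $R$ is a governed stuttering bisimulation, then $\Out^R_i(v)$ depends only on
the class $C$ of $v$. We denote it by $\Out^R_i(C)$.
\end{corollary}

\subsection{The bisimulation game}

The game of~\cite{CKW16} is played by \spoiler (he) and \duplicator (she) on a
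pair of vertices, whose components we call \emph{side~$0$} and \emph{side~$1$}.
\spoiler acts for player $i_0=\even$ on side~$0$ and for player $i_1=\odd$ on
side~$1$. \duplicator makes the remaining moves, after seeing his. A
configuration also carries a \emph{label}, which is the reward $\checkmark$, the
symbol $\dagger$, or a \emph{challenge} $(j,t)\in\{0,1\}\times V$.

\begin{definition}[Governed stuttering bisimulation game~\cite{CKW16}]
\label{def:game}
A round from configuration $((v,w),c)$ has three steps.
\begin{enumerate}
\item \spoiler selects $(u_0,u_1)\in\{(v,w),(w,v)\}$. He \emph{swaps} if
$(u_0,u_1)\neq(v,w)$.
\item \spoiler selects an $i_j$-choice $A_j$ at $u_j$ for $j=0,1$. Then
\duplicator selects $t_0\in A_0$ and $t_1\in A_1$.
\item \duplicator either \emph{advances} to $((t_0,t_1),\checkmark)$, or
\emph{holds} one side $j$. In the latter case the new pair has $u_j$ on side $j$
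and $t_{1-j}$ on the other side, and the new label is
\[
\begin{cases}
\dagger & \text{if \spoiler did not swap and }\own(u_j)\neq i_j,\\
(j,t_j) & \text{if \spoiler did not swap, }\own(u_j)=i_j\text{ and }
          c\in\{\dagger,\checkmark,(j,t_j)\},\\
\checkmark & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
\duplicator wins if the two vertices have the same priority in every
configuration and the label is $\checkmark$ infinitely often.
\end{definition}
Step~2 is the table of moves of~\cite{CKW16} written in terms of choices, and
$\own(u_j)=i_j$ is the condition that \spoiler played on side~$j$.\footnote{In
\cite{CKW16} this condition names the vertex rather than the side. That can
only matter when $u_0=u_1$. There \duplicator wins under either reading: $A_0$
meets $A_1$, so she can advance to a pair of equal vertices forever.}
Strategies in this game may depend on the history.

\begin{theorem}\label{thm:game}
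\duplicator has a winning strategy from $((v,w),\checkmark)$ iff $v\approx w$.
\end{theorem}
\begin{proof}
We treat the two directions in turn.
\begin{itemize}
\item[$\Rightarrow$] Let $Q$ be the set of pairs from which \duplicator wins for
some label, and let $E$ be the least equivalence containing $Q$. Pairs in $Q$
have equal priorities. By Proposition~\ref{prop:converse} it suffices to show
that they are $E$-inseparable, for then $Q\subseteq E\subseteq{\approx}$.

Take a pair in $Q$, a strategy for $\even$ at one of its vertices, and a
strategy for $\odd$ at the other. Let \duplicator follow a winning strategy, so
that all pairs visited are in $Q$. Let \spoiler put the vertex with the strategy
for $\even$ on side~$0$ in the first round, never swap afterwards, and always
select the choices that the two strategies prescribe.

Suppose that side $j$ is held in every round from some point on. Then $u_j$ and
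$A_j$ no longer change. So the label is eventually always $\dagger$, if
$\own(u_j)\neq i_j$, or eventually always the challenge $(j,t)$ with
$A_j=\{t\}$. This is impossible, since \duplicator wins. Hence both sides move
infinitely often, and their moves form plays of the two strategies. As the two
sides are in the same $E$-class after every round, these plays have the same
$E$-trace.

\item[$\Leftarrow$] Classes now refer to $\approx$. For every triple $(i,C,A)$
as in Lemma~\ref{lem:exit}, fix a strategy $\rho_{i,C,A}$ provided by that
lemma. \duplicator keeps the two sides related, as follows. Let $u_0,u_1\in C$.
If some $t_0\in A_0$ and $t_1\in A_1$ are related, she advances to them.
Otherwise some $A_j$ is disjoint from $C$. Put $k=1-j$ and
$\rho=\rho_{i_j,C,A_j}$. She selects any $t_j\in A_j$ and the element $t_k$ of
$\rho(u_k)\cap A_k$, and holds side $j$. By the choice of $\rho$ we have
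$t_k\in C\cup[A_j]$, and $t_k\notin[A_j]$ as she could not advance. So
$t_k\in C$: both sides remain in $C$, and $j$ is the only side whose choice
is disjoint from $C$.

Suppose that from some round on the label is never $\checkmark$. From then on
there are no swaps, a side is held in every round, and $C$ is fixed. We claim
that the held side $j$ and its choice $A_j$ are eventually constant. If one of
these rounds ends in $\dagger$, then $A_j=\post{u_j}$ is the only $i_j$-choice
at $u_j$. It is disjoint from $C$, so side $j$ is held with this choice ever
after. If none does, then all of them end in a challenge. By step~3 consecutive
challenges are equal, and a challenge determines $j$ and $A_j$. This proves the
claim. But now the other side follows a $\rho_{i_j,C,A_j}$-play that never
leaves $C$, contrary to Lemma~\ref{lem:exit}. So \duplicator wins.\qedhere
\end{itemize}
\end{proof}

\section{Quotienting}\label{sec:quotient}

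For parity games $\game$ and $\game'$, we write $\game\approx\game'$ if every
$\approx$-class of their disjoint union contains vertices of both. Below,
$\Out_i$ without a superscript refers to $\approx$. The quotient
of~\cite{CKW16} reads as follows in our notation.

\begin{definition}[Quotient]
The vertices of the quotient $\game_q$ are the $\approx$-classes of $\game$,
each with the priority of its members. The successors of a class are given by
$\post{C}=\Out_\even(C)\cup\Out_\odd(C)$. Player $\even$ owns $C$ if
$C\in\Out_\even(C)$, or if at some vertex of $C$ she has a choice that lies
within a single class $D\neq C$. Otherwise $\odd$ owns $C$.
\end{definition}
The condition on the owner says exactly that $\Out_\even(C)\neq\emptyset$.
Indeed, an $\even$-choice within $D$ forces outcome $D$. Conversely, if $\even$
forces $\Reach(C,D)$ from $C$, then $X_1\neq X_0$ in the proof of
Lemma~\ref{lem:attr}, which yields such a choice.

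\begin{lemma}\label{lem:shape}
Every class $C$ has a successor in $\game_q$. Moreover, $\Out_i(C)=\post{C}$ if
$i$ owns $C$ or $|\post{C}|=1$, and $\Out_i(C)=\emptyset$ otherwise.
\end{lemma}
\begin{proof}
If $D\in\Out_\even(C)$ and $D'\in\Out_\odd(C)$, then $D=D'$ by a common play.
So if both sets are non-empty, they are the same singleton. When
$|\post{C}|\geq2$, one of them is therefore empty and the other is $\post{C}$,
and the latter belongs to the owner.

When $|\post{C}|\leq1$, it suffices to show that both sets are non-empty. If no
edge leaves $C$, both contain $C$. Otherwise, note that every class $D\neq C$
entered by an edge from $C$ is in $\post{C}$. So there is just one such $D$, and
$C\notin\post{C}$. Neither player then forces $\Stay(C)$, so both force the play
out of $C$, and hence into $D$.
\end{proof}

\begin{theorem}\label{thm:quotient}
For all parity games $\game$ and $\game'$, the quotient $\game_q$ is a parity
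game with $\game\approx\game_q$, and $\game\approx\game'$ holds iff $\game_q$
and $\game'_q$ are isomorphic.
\end{theorem}
\begin{proof}
Let $R$ and $R'$ be governed stuttering bisimulations on two games. Call a
bijection $f$ between their classes \emph{faithful} if it preserves priorities
and maps $\Out^R_i(C)$ onto $\Out^{R'}_i(f(C))$ for all $i$ and $C$. Plays in a
disjoint union never change component. So for a faithful $f$, the sets
$C\cup f(C)$ are the classes of a governed stuttering bisimulation
by~\eqref{eq:suff}, and the two games are related by $\approx$.

By Lemma~\ref{lem:shape}, $\game_q$ is a parity game. The identity relation on
any game is a governed stuttering bisimulation. With respect to it, the owner
of a vertex can force each of its successors as the outcome, and nothing else.
The other player can force an outcome only if the successor is unique, and then
forces that successor. By Lemma~\ref{lem:shape} the map $C\mapsto\{C\}$ is
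therefore faithful, and $\game\approx\game_q$.

The edges and owners of a quotient are determined by the sets $\Out_i(C)$, and
by Lemma~\ref{lem:shape} they determine these sets in turn. So the isomorphisms
from $\game_q$ to $\game'_q$ are precisely the faithful bijections between the
$\approx$-classes of $\game$ and $\game'$. If one exists, then
$\game\approx\game'$.

Conversely, let $\game\approx\game'$, with vertex sets $V$ and $V'$. Since plays
never change component, a governed stuttering bisimulation on the disjoint
union restricts to one on each component, and the union of one on each component
is one on the disjoint union. Hence, as $K$ ranges over the $\approx$-classes of
the disjoint union, $K\cap V$ and $K\cap V'$ range over those of $\game$ and
$\game'$. The bijection $K\cap V\mapsto K\cap V'$ is faithful, by
Corollary~\ref{cor:out} applied to the disjoint union.
\end{proof}

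\section{Discriminating Power}\label{sec:winner}

\begin{theorem}\label{thm:winner}
Governed stuttering bisimilarity is strictly finer than winner equivalence.
\end{theorem}
\begin{proof}
Suppose that $v\approx w$, that $\even$ wins $v$ with $\sigma$, and that $\odd$
wins $w$ with $\tau$. By Proposition~\ref{prop:plays}, some $\sigma$-play from
$v$ and some $\tau$-play from $w$ have the same trace. Priorities are constant
on classes, so the trace determines which priorities occur infinitely often:
that of the last class if the trace is finite, and those that recur infinitely
often in the trace otherwise. The two plays thus have the same winner, a
contradiction. By Theorem~\ref{thm:det}, $v$ and $w$ are winner equivalent.

For strictness, take two vertices with priorities $0$ and $2$, each with only a
self-loop. Both are won by $\even$, and they are not related by $\approx$.
\end{proof}

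The three other bisimilarities of~\cite{CKW16} inherit this guarantee. A
\emph{governed bisimulation} is a symmetric relation $Q$ such that
$v\mathrel{Q}w$ implies that $\Omega(v)=\Omega(w)$, that each successor of $v$
is related to some successor of $w$, and that $\post{v}\times\post{w}\subseteq Q$
if $\own(v)\neq\own(w)$. \emph{Strong} and \emph{stuttering} bisimulations are,
respectively, the governed and the governed stuttering bisimulations that only
relate vertices with the same owner.

\begin{corollary}
Strong, governed and stuttering bisimulations are contained in $\approx$, and so
relate only vertices with the same winner.
\end{corollary}
\begin{proof}
Only a governed bisimulation $Q$ needs an argument. If $v\mathrel{Q}w$, then any
$i$-choice at $v$ and any $\neg i$-choice at $w$ contain a pair related by $Q$.
Opposing strategies thus allow plays that are related step by step, and
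Proposition~\ref{prop:converse} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

An equivalence that respects priorities is a governed stuttering bisimulation
exactly when opposing strategies, started in related vertices, always allow
plays with the same trace. From this description we obtained transitivity, the
game characterisation, unique quotients and the preservation of winners.

The parity condition played a very small part. The proof of
Proposition~\ref{prop:plays} consults $\sigma$ and $\tau$ only at the ends of
the paths built so far, so it also applies to history-dependent strategies.
Consequently, $\approx$ preserves the winner for every determined winning
condition that depends only on the trace of a play. It would be interesting to
know whether opposing strategies also help to combine governed stuttering
bisimilarity with delayed simulation, a question raised in~\cite{CKW16}.

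\end{document}
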